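# Sharp In-Degree Asymptotics for Secure Communication in Poisson Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Poisson intrinsically secure communications graph ($i\mathcal S$-graph), the in-degree of a node is a Poisson mixture over the area of the typical Poisson–Voronoi cell. The upper tail of this area was previously known only on the logarithmic scale. We prove that its density is asymptotic to $\frac{8\pi^2}{15}a^2$ as $a\to0$, and to
$$\frac{1}{2\pi^{3/2}\sqrt a}\exp\left(-4a+\mu(16\pi^2a)^{1/3}\right)$$
as $a\to\infty$, where $\mu\approx1.42$ is determined by the ground state of a quartic oscillator. This gives the in-degree probabilities up to an absolute factor for every degree and every ratio of densities, and up to a factor $1+o(1)$ in both tails. Sharp asymptotics for the in-isolation probability and the high moments follow. Under arbitrary fading, noise powers and rate threshold, the in-degree is also shown to be smaller than the out-degree in convex order.

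## I. Introduction

A wireless link can carry information-theoretically secure messages when its receiver has a better channel than every eavesdropper. In a large network this depends on where the nodes lie, and the secure links form a random directed graph. The out-degree of a node counts the receivers it can reach securely, and has a geometric law. The in-degree counts the transmitters that can reach it securely, and has proved much harder to describe.

The geometric form of this graph is introduced by Haenggi [2]. Pinto, Barros and Win [1] derive it from strong secrecy and show that the in-degree is Poisson with random mean $\rho\widetilde A$. Here $\rho$ is the ratio of legitimate to eavesdropper density, and $\widetilde A$ is the area of the typical unit-density Poisson–Voronoi cell. They express the moments of the in-degree through those of $\widetilde A$, and prove that in-isolation is less likely than out-isolation. The in-degree law is recorded as unknown in [3], and is approximated through a gamma fit in [4].

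For the area itself, the second moment is computed in [5], and a series of multiple integrals for the law is given in [6]. Large cells are shown to be nearly circular in [7], and [8] gives $\ln\mathbb P\{\widetilde A>a\}\sim-4a$. The recent paper [9], which finds the sharp tail of the distance to the farthest vertex, lists such logarithmic estimates as the most precise available for the area. A cell of large inradius $r$ is shown in [10] to have on the order of $r^{2/3}$ sides, which is the scale $a^{1/3}$ met below. Many-sided cells are analyzed by Hilhorst [11], whose angular coordinates and closure constraint we borrow. The prevalence of simplices among small cells is studied for hyperplane tessellations in [12]. Describing the boundary of a random convex polygon by a Markov jump process goes back to Groeneboom [13].

This paper replaces the implicit description in [1] by explicit sharp estimates. We contribute the following:

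- *Area of the typical cell:* We find asymptotic equivalents, including the constants, for the density of $\widetilde A$ at zero and at infinity.
- *In-degree over the whole range:* We determine $\mathbb P\{N_{\rm in}=n\}$ up to an absolute factor for all $n$ and $\rho$, and up to a factor $1+o(1)$ in both tails (Theorem IV.1, the main result).
- *Isolation and moments:* We show that the in-isolation probability is asymptotic to $\frac{16\pi^2}{15}\rho^{-3}$, and find an asymptotic equivalent for $\mathbb E\{\widetilde A^n\}$.
- *General propagation:* We compare the two degrees in convex order, allowing fading, unequal noise powers, a rate threshold and collusion.

Section II sets up the model and defines $\mu$. Section III treats the area of the typical cell. Section IV derives the results on local connectivity, and Section V records what remains open. The Appendix evaluates the partition function used in Section III.

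## II. System Model

Throughout, $C$ denotes a positive absolute constant that may change between occurrences, and $F\sim G$ means $F/G\to1$.

### A. Poisson $i\mathcal S$-Graph

Legitimate nodes and eavesdroppers form independent homogeneous Poisson processes $\Pi_\ell,\Pi_{\rm e}\subset\mathbb R^2$ with densities $\lambda_\ell,\lambda_{\rm e}$, and $\rho\triangleq\lambda_\ell/\lambda_{\rm e}$. A link of length $r$ has power gain $g(r,Z)$, where the propagation variables $Z$ of different links are independent and identically distributed (IID). The transmit power is $P$, the noise powers are $\sigma_\ell^2,\sigma_{\rm e}^2$, and the secrecy rate threshold is $\varrho\ge0$.

**Definition II.1 ($i\mathcal S$-graph [1]).** There is an edge from $x\in\Pi_\ell$ to $x'\in\Pi_\ell$ when
$$g(|x-x'|,Z_{x,x'})>T_x\triangleq\frac{\sigma_\ell^2}{\sigma_{\rm e}^2}2^{\varrho}\sup_{e\in\Pi_{\rm e}}g(|x-e|,Z_{x,e})+\frac{\sigma_\ell^2}{P}(2^\varrho-1).\tag{1}$$
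For colluding eavesdroppers, the supremum is replaced by a sum.

Let $N_{\rm in},N_{\rm out}$ be the degrees of a node added at the origin. Except in Section IV-B, we work in the setting of the in-degree theorem of [1]: $\varrho=0$, $Z=1$, equal noise powers, no collusion, and $g$ strictly decreasing in $r$. Then $x$ reaches $x'$ exactly when $x'$ is nearer to $x$ than all eavesdroppers are, and [1, Theorems III.1 and III.2] give
$$p_{N_{\rm in}}(n)=\mathbb E\left\{e^{-\rho\widetilde A}\frac{(\rho\widetilde A)^n}{n!}\right\},\qquad p_{N_{\rm out}}(n)=\frac{\rho^n}{(\rho+1)^{n+1}}.\tag{2}$$
Here $\widetilde A$ is the area of the Voronoi cell of the origin, when the origin is added to a unit-density Poisson process.

### B. Sawtooth Paths

The shape of a cell will be encoded by a periodic function of the following kind.

**Definition II.2 (Sawtooth path).** For $L>0$, let $\Omega_L$ be the set of $L$-periodic right-continuous functions $Y$ with $\int_0^LY=0$ that have slope $1$ apart from finitely many downward jumps per period.

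A path is determined by its number $k\ge1$ of jumps, their positions $0\le b_1<\dots<b_k<L$, and their sizes $t_i>0$, which sum to $L$. Give $\Omega_L$ the measure $dm_L=db_1\cdots db_k\,dt_1\cdots dt_{k-1}$, summed over $k$, and set
$$I\triangleq\int_0^LY^2,\qquad D\triangleq\sup_{x,x'}\left|\int_x^{x'}Y\right|,\qquad dQ_L\triangleq e^{-I}\prod_{i=1}^k(2t_i)\,dm_L.\tag{3}$$
Dirichlet's integral and the inequality $(3k)!\le16^kk!(2k-1)!$ give, for $x\ge0$,
$$\int_{\{k\text{ jumps}\}}\prod_it_i\,dm_L=\frac{L^{3k-1}}{k!(2k-1)!},\qquad\sum_{k\ge1}\frac{x^k}{k!(2k-1)!}\le e^{3x^{1/3}}.\tag{4}$$
Hence $\int e^{k+I}dQ_L\le e^{6L}$ for $L\ge1$, and so
$$Q_L\{k+I>KL\}\le e^{(6-K)L}.\tag{5}$$

### C. Quartic Oscillator

For real $m$, let $E_0(m)$ be the lowest eigenvalue on $L^2(\mathbb R)$ of
$$-\frac{d^2}{dy^2}+\frac{(y^2+m)^2}{4}-3y.\tag{6}$$
We use the standard fact that a polynomial potential tending to $+\infty$ has a simple lowest eigenvalue, with a strictly positive eigenfunction in the Schwartz class [14, Ch. 2].

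By the variational principle, $E_0(m)-m^2/4$ is concave and nondecreasing. Thus $E_0$ is continuous, strictly increasing on $[0,\infty)$, and unbounded. A test function whose square is the normal density with mean $1$ and variance $1/3$ gives $E_0(m)\le\frac{m^2}4+\frac{2m}3-\frac{17}{12}$, which is negative at $m=1.39$.

**Definition II.3.** The constant $\mu>1.39$ is the unique positive solution of $E_0(\mu)=0$.

This constant is the growth rate of the mass of $Q_L$. The following property is proved in the Appendix.

**Property II.1.** As $L\to\infty$, for each fixed $\eta>0$,
$$Q_L(\Omega_L)\sim\sqrt{L/\pi}\;e^{\mu L},\qquad Q_L\{D>\eta L\}=o\big(Q_L(\Omega_L)\big).\tag{7}$$

## III. Area of the Typical Voronoi Cell

We first write the density of $\widetilde A$ as an integral over sawtooth paths, and then evaluate it at both ends of its range.

### A. Angular Representation

Call $y_0\in\Omega_{2\pi}$ *admissible* if $\sup y_0-\inf y_0<\pi$. On the interval of shifts $s$ with $\sup|y_0+s|<\pi/2$, the integral $\int_0^{2\pi}\tan(y_0+s)$ increases strictly from $-\infty$ to $+\infty$. Let $s$ be its zero, and put $y=y_0+s$.

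Given $a>0$, define the positive periodic function $r$ by $(\ln r)'=\tan y$ and $\frac12\int_0^{2\pi}r^2=a$. Write $r_i=r(b_i)$, $u_i=y(b_i-)$ and $w_i=y(b_i)=u_i-t_i$. Define
$$\Delta\triangleq2\sum_{i=1}^kr_i^2\int_{w_i}^{u_i}\sin^2v\,dv,\qquad dM_a\triangleq\frac{e^{-\Delta}\prod_{i=1}^k(4r_i^2\sin t_i)}{\int_0^{2\pi}\sec^2y}\,dm_{2\pi},\tag{8}$$
with $M_a=0$ off the admissible paths. The identity in the next property is a form of the representations in [6], [11].

**Property III.1.** The area $\widetilde A$ has a positive continuous density $f$ on $(0,\infty)$, and
$$H(a)\triangleq e^{4a}f(a)=\frac{M_a(\Omega_{2\pi})}{2a}.\tag{9}$$
Paths with $k$ jumps give the contribution of cells with $k$ sides. Moreover,
$$\int e^{k+\Delta/2}\,dM_a\le Ce^{Ca^{1/3}}.\tag{10}$$

*Proof.* Take a convex polygon of area $a$ with the origin in its interior. Let its sides have outer normal angles $\theta_i$ and distances $h_i$ from the origin, and let $h(\theta)$ be its support function. Side $i$ is generated by the point with polar coordinates $(2h_i,\theta_i)$.

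A further point cuts the polygon exactly when it lies in the region bounded by the polar curve $2h(\theta)$. Since $a=\frac12\int(h^2-h'^2)$, this region has area $2\int h^2=4a+2\int h'^2$. By the multivariate Mecke formula [15, Theorem 4.4], the law of the cell is
$$\exp\left(-4a-2\int_0^{2\pi}h'^2\right)\prod_{i=1}^k4h_i\,dh_i\,d\theta_i,\tag{11}$$
with each polygon counted once.

Let the vertices have polar angles $0\le b_1<\dots<b_k<2\pi$, with side $i$ joining vertices $i-1$ and $i$. Along side $i$, put $y(\beta)=\beta-\theta_i\in(-\pi/2,\pi/2)$. Then $y$ has slope $1$ and drops by $t_i=\theta_{i+1}-\theta_i$ at $b_i$. The polar equation $r=h_i/\cos y$ of the side gives $(\ln r)'=\tan y$, and hence $\int\tan y=0$.

Conversely, an admissible path and an area $a$ give a closed polar curve made of segments, whose normal turns by $t_i\in(0,\pi)$ at each vertex. This curve is a convex polygon, so the correspondence is bijective. On $[\theta_i,\theta_{i+1}]$ we have $h(\theta)=r_i\cos(b_i-\theta)$, and therefore $2\int h'^2=\Delta$.

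To compute the Jacobian, fix the $\theta_i$ and put
$$\gamma_i=\ln h_{i+1}-\ln h_i=\ln\cos(b_i-\theta_{i+1})-\ln\cos(b_i-\theta_i).$$
Then
$$\frac{d\gamma_i}{db_i}=\tan u_i-\tan w_i=\frac{r_i^2\sin t_i}{h_ih_{i+1}},\qquad\sum_i\gamma_i=\int_0^{2\pi}\tan y.$$
With $\delta_0$ the Dirac mass, $\prod d\ln h_i=d\ln h_1\,\delta_0(\sum\gamma_i)\prod d\gamma_i$. At fixed shape, $d\ln h_1=da/(2a)$. Thus
$$\prod_i4h_i\,dh_i\,d\theta_i=\frac{da}{2a}\,\delta_0\left(\int_0^{2\pi}\tan y\right)\prod_i4r_i^2\sin t_i\,db_i\,d\theta_i.$$
For fixed $b_i$, we have $\prod d\theta_i=ds\,dt_1\cdots dt_{k-1}$, where $s$ is the mean of $y$. Integrating over $s$ produces the factor $1/\int\sec^2y$, which proves (9).

The empty region contains the open disk of radius $r_i$ centered at vertex $i$, so $\pi r_i^2\le4a+\Delta$. The inequality $x\le e^{x-1}$ gives $(4a+\Delta)^k\le(4a+2k)^ke^{\Delta/2}$. Hence
$$e^{k+\Delta/2}\,dM_a\le C^k(a^k+k^k)\prod_it_i\,dm_{2\pi},$$
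and (10) follows from (4). For a fixed path, $r_i^2$ and $\Delta$ are proportional to $a$. The same bound therefore gives continuity of $H$ by dominated convergence. Positivity is clear from (8). ∎

### B. Large-Area Characterization

**Theorem III.1.** As $a\to\infty$,
$$f(a)\sim\frac{1}{2\pi^{3/2}\sqrt a}\exp\left(-4a+\mu(16\pi^2a)^{1/3}\right).\tag{12}$$

*Proof.* Set
$$a=\pi R^2,\qquad\varepsilon=(2R^2)^{-1/3},\qquad L=2\pi/\varepsilon=(16\pi^2a)^{1/3}.$$
Identify $y_0\in\Omega_{2\pi}$ with the path $Y(x)=y_0(\varepsilon x)/\varepsilon$ in $\Omega_L$. In this proof, $t_i$ denotes the jumps of $y_0$. Then $I=2R^2\int_0^{2\pi}y_0^2$ and $dQ_L=\varepsilon e^{-I}\prod(4R^2t_i)\,dm_{2\pi}$. On admissible paths, therefore,
$$dM_a=\frac{J}{2\pi\varepsilon}\,dQ_L,\qquad J\triangleq e^{I-\Delta}\,\frac{2\pi}{\int\sec^2y}\prod_i\frac{r_i^2\sin t_i}{R^2t_i}.\tag{13}$$
Because $y^3/3$ is periodic, its continuous increase over a period equals the sum of its drops:
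$$\sum_i\int_{w_i}^{u_i}v^2\,dv=\int_0^{2\pi}y^2=\int_0^{2\pi}y_0^2+2\pi s^2.\tag{14}$$

*Step 1: Localization.* By (10), there is a constant $K_0$ with $M_a\{k+\Delta/2>K_0L\}\to0$. On the remaining admissible paths,
$$\max h-\min h\le\int|h'|\le\sqrt{\pi\Delta}=O(a^{1/6}).$$
Since $\max h\ge R$, we get $r_i\ge\min h\ge R/2$ for large $a$. Using $\sin^2v\ge4v^2/\pi^2$ and (14), we obtain $\Delta\ge I/\pi^2$.

Put $K=\max\{7,20K_0\}$ and $\mathcal S=\{k+I\le KL\}$. We have shown that $M_a(\mathcal S^c)\to0$, and (5) gives $Q_L(\mathcal S^c)\to0$.

*Step 2: Uniform estimates on $\mathcal S$.* Here $k=O(1/\varepsilon)$, $I=O(1/\varepsilon)$ and $\int y_0^2=O(\varepsilon^2)$. Also $D\le\sqrt{LI}=O(L)$.

Suppose $y_0(\beta)=c>0$. Then $c\le2\pi$, and $y_0(\beta-v)\ge c-v$ for $v\ge0$, because all jumps are downward. Thus $c^3/3\le\int y_0^2$. Negative values are handled by moving forward from $\beta$. Hence $\sup|y_0|=O(\varepsilon^{2/3})$, and every path in $\mathcal S$ is admissible for large $a$.

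The function $y$ takes both signs, so $|s|\le\sup|y_0|$. Consequently $\sup|y|$ and all the $t_i$ are $O(\varepsilon^{2/3})$. The condition $\int\tan y=0$ now gives
$$2\pi|s|\le\int|\tan y-y|=O\big(\varepsilon^{2/3}(\varepsilon^2+s^2)\big).$$
It follows that $s=O(\varepsilon^{8/3})$ and $\int|\tan y-y_0|=O(\varepsilon^{8/3})$.

The primitive of $y_0$ has oscillation $\varepsilon^2D$, and $\min r\le R\le\max r$. Therefore
$$\ln(r_i/R)=O(\varepsilon^2D+\varepsilon^{8/3}).$$
By (8) and (14),
$$\Delta=(I+4\pi R^2s^2)\big(1+O(\varepsilon^2D+\varepsilon^{4/3})\big)=I+O(\varepsilon D+\varepsilon^{1/3}).$$
Each of the $k$ factors in the product in (13) has logarithm $O(\varepsilon^2D+\varepsilon^{4/3})$, and $\int\sec^2y=2\pi+O(\varepsilon^{4/3})$. Altogether,
$$\ln J=O\big(D/L+L^{-1/3}\big)\quad\text{uniformly on }\mathcal S.\tag{15}$$

*Step 3: Passage to the limit.* By (15), $J$ is bounded on $\mathcal S$. By (7) and (15), $J\mathbf 1_{\mathcal S}\to1$ in probability under $Q_L/Q_L(\Omega_L)$. Bounded convergence and Step 1 give $M_a(\Omega_{2\pi})\sim Q_L(\Omega_L)/(2\pi\varepsilon)$. Finally, $L^{3/2}=4\pi\sqrt a$, so
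$$H(a)\sim\frac1{2a}\cdot\frac{L}{4\pi^2}\sqrt{\frac L\pi}\,e^{\mu L}=\frac{e^{\mu L}}{2\pi^{3/2}\sqrt a}.\qquad∎$$

Integrating (12) gives $\mathbb P\{\widetilde A>a\}\sim f(a)/4$, which sharpens the logarithmic estimate of [8] to an asymptotic equivalent.

### C. Small-Area Characterization

**Theorem III.2.** As $a\to0$,
$$f(a)\sim\frac{8\pi^2}{15}a^2.\tag{16}$$

*Proof.* Let $f_k$ be the contribution of cells with $k$ sides, and let $F_k(a)=\int_0^af_k$. By (8) and (9), $f_k(a)/a^{k-1}$ is nonincreasing. Hence $af_k(a)\le kF_k(a)$.

We first bound the terms with $k\ge4$. Let $d_1<d_2<\cdots$ be the distances from the origin to the Poisson points. A closed cell with at least $j$ sides contains a point $z$ with $|z|\ge d_j/2$. Consider the two points at distance $d_2/2$ from the origin in the directions perpendicular to $z$. Only the nearest Poisson point can exclude either of them from the cell, and it cannot exclude both. By convexity, $\widetilde A\ge d_2d_j/8$.

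The pair $(\pi d_2^2,\pi d_j^2)$ has density $p(q-p)^{j-3}e^{-q}/(j-3)!$ on $0<p<q$. With $x=(8\pi a)^2$, we obtain
$$\sum_{k\ge j}F_k(a)\le\frac1{2(j-3)!}\int_0^\infty\min\{q,x/q\}^2q^{j-3}e^{-q}\,dq.$$
This is $O(x^2\ln(1/x))$ for $j=4$, and at most $x^2/(2(j-3)(j-4))$ for $j\ge5$. Thus
$$\sum_{k\ge4}f_k(a)\le\frac4a\sum_{j\ge4}\sum_{k\ge j}F_k(a)=O\big(a^3\ln(1/a)\big).$$

For $k=3$, rescale the $h_i$ by $\sqrt a$ in (11). By monotone convergence, $F_3(a)/a^3$ tends to the mass, under $\prod4h_i\,dh_i\,d\theta_i$, of the triangles of area at most $1$.

If $\alpha_i$ is the interior angle opposite side $i$, the area of the triangle is $(\sum h_i\sin\alpha_i)^2/(2\prod\sin\alpha_i)$. Integration over the $h_i>0$ gives
$$\frac{64\,(2\prod\sin\alpha_i)^3}{6!\,\prod\sin^2\alpha_i}=\frac{32}{45}\prod_i\sin\alpha_i.$$
The unordered normal directions carry the measure $\frac{2\pi}3d\alpha_1d\alpha_2$. The identity $4\prod\sin\alpha_i=\sum\sin2\alpha_i$ yields $\iint\prod\sin\alpha_i\,d\alpha_1d\alpha_2=3\pi/8$. Hence $F_3(a)/a^3\to8\pi^2/45$. Since $f_3(a)/a^2$ is monotone, its limit is three times this number. ∎

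## IV. Local Connectivity in the Poisson $i\mathcal S$-Graph

### A. In-Degree Characterization

The two tails of the in-degree are governed by a single parameter $\alpha$. Define
$$\alpha\triangleq\frac{n+1}{\rho+4},\qquad H_*(a)\triangleq\frac{a^2}{(1+a)^{5/2}}\exp\left(\mu(16\pi^2a)^{1/3}\right).$$

**Theorem IV.1.** There is an absolute constant $C$ such that, for all $n\ge0$ and all $\rho>0$,
$$\frac1C\,\frac{\rho^nH_*(\alpha)}{(\rho+4)^{n+1}}\le p_{N_{\rm in}}(n)\le C\,\frac{\rho^nH_*(\alpha)}{(\rho+4)^{n+1}}.\tag{17}$$
Whenever $\alpha\to\infty$, and in particular for fixed $\rho$ and $n\to\infty$,
$$p_{N_{\rm in}}(n)\sim\frac{1}{2\pi^{3/2}\sqrt{(\rho+4)n}}\left(\frac{\rho}{\rho+4}\right)^n\exp\left(\mu\left(\frac{16\pi^2n}{\rho+4}\right)^{1/3}\right).\tag{18}$$
Whenever $\alpha\to0$, and in particular for fixed $n$ and $\rho\to\infty$,
$$p_{N_{\rm in}}(n)\sim\frac{8\pi^2}{15}\,\frac{(n+1)(n+2)}{\rho^3}.\tag{19}$$

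*Proof.* Let $V$ be the average of $n+1$ IID exponential variables of mean $1$. By (2) and (9),
$$p_{N_{\rm in}}(n)=\frac{\rho^n}{(\rho+4)^{n+1}}\,\mathbb E\{H(\alpha V)\}.\tag{20}$$
By Section III, $\ln(H/H_*)$ is continuous and has finite limits at $0$ and $\infty$. It is therefore bounded, and uniformly continuous as a function of $\ln a$.

Put $\zeta=\sqrt{n+1}\,|V-1|$. We have $\alpha\le n+1$, and $|V^{1/3}-1|$ is at most both $|V-1|$ and $|V-1|^{2/3}$. Thus
$$\alpha^{1/3}|V^{1/3}-1|\le\min\{\zeta^{2/3},(n+1)^{-1/6}\zeta\}.\tag{21}$$
It follows that
$$\frac1C\min\{V^2,V^{-1/2}\}e^{-C\zeta^{2/3}}\le\frac{H(\alpha V)}{H(\alpha)}\le C\max\{V^2,V^{-1/2}\}e^{C\zeta^{2/3}}.$$
The expectations of $e^{\zeta/2}$, $V^3$ and $V^{-3/4}$ are bounded in $n$. By Hölder's inequality, the right side is bounded in $L^{5/4}$, so the ratios $H(\alpha V)/H(\alpha)$ are uniformly integrable. By Jensen's inequality, the expectation of the left side is bounded away from zero. This proves (17).

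As $n\to\infty$, both $V-1$ and the right side of (21) tend to zero in probability. Uniform continuity and uniform integrability give
$$\mathbb E\{H(\alpha V)\}\sim H(\alpha),\quad\text{uniformly for }0<\alpha\le n+1.\tag{22}$$
The condition $\alpha\to\infty$ forces $n\to\infty$, and replacing $n+1$ by $n$ changes $\alpha^{1/3}$ by $O(n^{-2/3})$. Hence (18) follows from (12), (20) and (22).

If $\alpha\to0$, then (16) shows that $H(\alpha V)/H(\alpha)-V^2\to0$ in probability, uniformly in $n$. By uniform integrability,
$$\mathbb E\{H(\alpha V)\}\sim\frac{8\pi^2}{15}\alpha^2\,\frac{n+2}{n+1}.$$
In this regime $\rho\to\infty$ and $(\rho/(\rho+4))^n\to1$, which gives (19). ∎

Two quantities left implicit in [1] can now be evaluated asymptotically.

**Corollary IV.1.** As $\lambda_{\rm e}/\lambda_\ell\to0$, the in-isolation probability satisfies
$$p_{\text{in-isol}}\sim\frac{16\pi^2}{15}\left(\frac{\lambda_{\rm e}}{\lambda_\ell}\right)^3.\tag{23}$$
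The $n$th factorial moment of $N_{\rm in}$ is $\rho^n\,\mathbb E\{\widetilde A^n\}$, and as $n\to\infty$,
$$\mathbb E\{\widetilde A^n\}\sim\frac{n!}{4^{n+1}\pi^{3/2}\sqrt n}\exp\left(\mu(4\pi^2n)^{1/3}\right).\tag{24}$$

*Proof.* For (23), take $n=0$ in (19). The factorial moments follow from (2). For (24), apply (22) and (12) to $\mathbb E\{\widetilde A^n\}=n!\,4^{-n-1}\,\mathbb E\{H((n+1)V/4)\}$. ∎

Since $p_{\text{out-isol}}=1/(\rho+1)$, equation (23) reads $p_{\text{in-isol}}\sim\frac{16\pi^2}{15}p_{\text{out-isol}}^3$. The cube has a simple meaning: one nearby eavesdropper silences a transmitter, whereas three are needed to enclose a receiver.

### B. Comparison of the Degrees Under General Propagation

We now return to the full model (1), with or without collusion. The argument below applies the classical principle that comonotone sums are largest in convex order [17].

**Theorem IV.2.** If $\mathbb E\{N_{\rm out}\}<\infty$, then $\mathbb E\{\Psi(N_{\rm in})\}\le\mathbb E\{\Psi(N_{\rm out})\}$ for every convex function $\Psi$ on the nonnegative integers. In particular, $p_{\text{in-isol}}\le p_{\text{out-isol}}$.

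*Proof.* Let $\nu$ be the measure $\lambda_\ell\,dx\,\mathbb P\{Z\in dz\}$, and abbreviate $g=g(|x|,z)$. Given $T_0$, the out-degree is Poisson with mean $\Lambda_0=\nu\{g>T_0\}$.

Attach one independent copy of $Z$ to each eavesdropper, and use it for all transmitters. Call the resulting thresholds $\widetilde T_x$, and put $\Lambda=\nu\{(x,z):g>\widetilde T_x\}$. For each $x$, the variables $\widetilde T_x$ and $T_x$ have the same law given $\Pi_{\rm e}$. In the original model, different transmitters have independent propagation variables. So, given $\Pi_{\rm e}$, the in-degree is Poisson with mean $\mathbb E\{\Lambda\mid\Pi_{\rm e}\}$. By stationarity, $\widetilde T_x$ has the law of $T_0$, and hence $\mathbb E\{\Lambda\}=\mathbb E\{\Lambda_0\}$.

First restrict $\nu$ to $x$ in a disk. For $t$ between zero and the total mass, choose a set $B$ with $\nu(B)=t$ such that no value of $g$ off $B$ exceeds a value on $B$. This is possible because $\nu$ has no atoms. The set $\{g>T_0\}$ either contains $B$ or is contained in it. Therefore
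$$\mathbb E\{(\Lambda-t)^+\}\le\mathbb E\{\nu(\{g>\widetilde T_x\}\setminus B)\}=\mathbb E\{\nu(\{g>T_0\}\setminus B)\}=\mathbb E\{(\Lambda_0-t)^+\}.$$
Monotone convergence removes the restriction to a disk. Since the means agree, $\Lambda$ is smaller than $\Lambda_0$ in convex order. By Jensen's inequality, so is $\mathbb E\{\Lambda\mid\Pi_{\rm e}\}$.

The expectation of a convex function of a Poisson variable is convex in its mean, which proves the first claim. For the second, take $\Psi(n)=(1-n)^+$. ∎

### C. Numerical Results

The values in this subsection are illustrative, and no proof depends on them. A Rayleigh–Ritz calculation for (6) in a shifted Hermite basis gives $\mu\approx1.421$, so the exponent in (12) is about $-4a+7.68\,a^{1/3}$. Table I compares (24) with the four moments listed in [1].

**Table I.** Moments of $\widetilde A$.

| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
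| $\mathbb E\{\widetilde A^n\}$ | 1 | 1.280 | 1.993 | 3.650 |
| Right side of (24) | 1.42 | 1.76 | 2.61 | 4.56 |
| Ratio | 0.71 | 0.73 | 0.76 | 0.80 |

The gamma fit in [4] has shape parameter $3.57$ and predicts in-isolation of order $\rho^{-3.57}$. By (23), it understates this probability by an unbounded factor as $\rho\to\infty$. More generally, (12) rules out every density proportional to $a^pe^{-ca^q}$ as the exact law of $\widetilde A$.

## V. Conclusions

We determined the in-degree probabilities of the planar Poisson $i\mathcal S$-graph up to an absolute factor over the entire range of parameters, and found sharp equivalents in both tails. Unusually small in-degrees come from triangular cells and obey a cubic law. Unusually large ones come from nearly circular cells, whose boundary fluctuations contribute a stretched exponential factor governed by the operator (6).

We have not found a closed form for $f$ at a fixed argument, nor a rate of convergence in (12). Under fading we prove only the comparison of Theorem IV.2. The proof of (12) uses the fact that the boundary of the cell is one-dimensional, and the corresponding question in higher dimensions remains open.

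## Appendix: Derivation of (7)

We turn the weight in (3) into the law of a Markov process, cut the paths at their zeros, and apply renewal theory.

*Step 1: A positive eigenfunction.* Let $\chi>0$ be the ground state of (6) at $m=\mu$. Set
$$U(y)=\tfrac13y^3+\mu y,\qquad\varphi=e^{U/2}\chi,\qquad\psi=\varphi''.$$
The equation $\chi''=\big(\frac14(y^2+\mu)^2-3y\big)\chi$ becomes $\psi=(y^2+\mu)\varphi'-2y\varphi$. Differentiating gives
$$\psi'=(y^2+\mu)\psi-2\varphi.\tag{25}$$
The function $\xi=e^{-U/2}\psi$ is a combination of $\chi$ and $\chi'$ with polynomial coefficients, so it is in the Schwartz class. By (25), $e^{-U}\psi$ is strictly decreasing. It tends to $0$ at $+\infty$, and hence $\psi>0$. Since $\varphi$ and $\varphi'$ decay rapidly at $-\infty$,
$$\varphi(y)=\int_0^\infty t\,\psi(y-t)\,dt.\tag{26}$$

*Step 2: A regenerative process.* Let $X$ rise at unit speed, and jump from $y$ to $y-t$ at rate $2t\,\psi(y-t)\,dt/\psi(y)$. By (25) and (26), the total jump rate is the continuous function
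$$2\varphi/\psi=y^2+\mu-\psi'/\psi.$$
Consider a finite path $\omega$ from $y$ to $y'$, with jumps from $u_i$ to $w_i=u_i-t_i$. The probability density that $X$ begins by following $\omega$, with respect to $\prod du_i\,dw_i$, telescopes to
$$\frac{\psi(y')}{\psi(y)}W(\omega),\qquad W(\omega)\triangleq\exp\left(-\int(\omega^2+\mu)\right)\prod_i2t_i.\tag{27}$$

Let $G(y,y')$ be the integral of $W$ over all such paths that have no zero except possibly at their endpoints. Reversing time and changing sign preserves $W$ and the reference measure, so $G(0,y)=G(-y,0)$. Also, $G(-y,0)\psi(0)/\psi(-y)$ is the probability of reaching $0$ from $-y$ after finitely many jumps, and so is at most $1$.

Start $X$ at $0$. Stop it at its first return to $0$, or at the first accumulation of jumps if that comes earlier. Since the speed is $1$, the expected occupation density at $y\ne0$ is the expected number of passages through $y$. This equals
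$$\frac{\psi(y)}{\psi(0)}G(0,y)\le\frac{\psi(y)\psi(-y)}{\psi(0)^2}=\frac{\xi(y)\xi(-y)}{\psi(0)^2},$$
where we used that $U$ is odd. Thus the duration and the integral of $|X|$ have finite means. Multiplying by the jump rate, the expected number of jumps is at most $2\psi(0)^{-2}\int\chi(y)\xi(-y)\,dy<\infty$.

Hence $X$ almost surely returns to $0$ after finitely many jumps. Let $0=\tau_0<\tau_1<\cdots$ be its zeros. The lengths $\ell_j=\tau_j-\tau_{j-1}$ are IID with finite mean. Their law is absolutely continuous, because each length is the sum of the jumps in its excursion.

By (27), the law of an excursion is invariant under the reversal above, so $\mathbb E\{\int_0^{\tau_1}X\}=0$. The strong law of large numbers gives $x^{-1}\int_0^xX\to0$ almost surely, and hence
$$\frac1L\sup_{x\le L}\left|\int_0^xX\right|\to0\quad\text{almost surely}.\tag{28}$$

*Step 3: Cutting periodic paths.* For $\eta\ge0$, set
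$$z_\eta(L)=\sqrt{\pi/L}\;e^{-\mu L}\,Q_L\{D>\eta L\}.$$
Since $D>0$ on all paths, we must prove that $z_0\to1$, and that $z_\eta\to0$ for $\eta>0$.

We have $\int_0^L(Y+s)^2=I+Ls^2$ and $\int_{\mathbb R}e^{-Ls^2}ds=\sqrt{\pi/L}$. With $W$ evaluated over one period, this gives
$$z_\eta(L)=\int_{\{D>\eta L\}}\int_{\mathbb R}W(Y+s)\,ds\,dm_L.\tag{29}$$

We first discard the paths $Y+s$ that have no zero. By (5), paths with $k>7L$ contribute $o(1)$. A linear piece of length $l$ contributes at least $l^2/4$ to $\int|Y|$, so $\int_0^L|Y|\ge L^2/(4k)$. As $Y$ has mean zero, both $\sup Y$ and $-\inf Y$ are at least $1/56$ when $k\le7L$. For $|s|<1/56$, the path $Y+s$ then takes both signs. It has a zero, because it is periodic and can only rise continuously. These shifts carry a fraction $1-o(1)$ of the Gaussian integral. Restricting (29) to paths with a zero therefore changes it only by a factor $1+o(1)$ and a term $o(1)$.

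Let $x_1$ be the first zero of $Y+s$ in $[0,L)$, and read one period starting from $x_1$. This gives a path from $0$ to $0$ made of some number $j\ge1$ of excursions. It also gives the number $x_1\in[0,\ell_j)$, where $\ell_j$ is the length of the last excursion. Conversely, these data determine $L$, $Y$ and $s$.

When $L$ is integrated as well, this correspondence has unit Jacobian. To see this, first replace $L$ by $t_k=L-\sum_{i<k}t_i$. Next replace $s$ by $x_1=-s-Y(0)+\sum_{b_i<x_1}t_i$. Then shift the $b_i$ by $-x_1$ modulo $L$, and pass to the variables $(u_i,w_i)$. Locally, each substitution has determinant $\pm1$.

Fix $0<\delta\le1$. Let $D_j$ be the value of $D$ for the centered periodic extension of $X|_{[0,\tau_j)}$. By (27) and (29), as $L\to\infty$,
$$\int_L^{L+\delta}z_\eta=(1+o(1))\,\mathbb E\Big\{\sum_{j\ge1}\ell_j\mathbf 1\{\tau_j\in[L,L+\delta],\ D_j>\eta\tau_j\}\Big\}+o(1).\tag{30}$$

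*Step 4: Renewal theorem.* For non-lattice lengths of finite mean and a directly Riemann integrable function $q$, the key renewal theorem [16, Ch. V] states that
$$\mathbb E\Big\{\sum_{j\ge0}q(L-\tau_j)\Big\}\to\frac{\int q}{\mathbb E\{\ell_1\}}.$$
Take $q(x)=\mathbb E\{\ell_1\mathbf 1\{\ell_1>m,\ x\le\ell_1\le x+\delta\}\}$ with $m\ge0$. This function is continuous almost everywhere, and its suprema over the intervals $[i\delta,(i+1)\delta]$ sum to at most $3\mathbb E\{\ell_1\}$. It is therefore directly Riemann integrable, and
$$\mathbb E\Big\{\sum_{j\ge1}\ell_j\mathbf 1\{\ell_j>m,\ \tau_j\in[L,L+\delta]\}\Big\}\to\delta\,\frac{\mathbb E\{\ell_1\mathbf 1\{\ell_1>m\}\}}{\mathbb E\{\ell_1\}}.\tag{31}$$
With $m=0$, this gives $\int_L^{L+\delta}z_0\to\delta$.

For $\eta>0$, the sum in (30) vanishes unless $\sup_{x\le L+\delta}|\int_0^xX|>\eta L/4$. By (28), this event has probability tending to $0$. The terms with $\ell_j\le m$ total at most $m+\delta$, so their expectation tends to $0$. The other terms are bounded by (31). Letting $m\to\infty$ gives $\int_L^{L+\delta}z_\eta\to0$.

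*Step 5: Removing the average.* Suppose $|L'-L|\le\delta$, and put $c=L'/L$. The dilation $Y\mapsto cY(\cdot/c)$ multiplies $D$ by $c^2$ and pulls $Q_{L'}$ back to $c^{3k-1}e^{-(c^3-1)I}Q_L$. On $\{k+I\le7L\}$, this density is at least $e^{-C\delta}$ for large $L$. By (5), uniformly in $L'$,
$$z_{\eta/2}(L')\ge e^{-C\delta}z_\eta(L)-o(1),\qquad\eta\ge0.$$
Average over $L'\in[L,L+\delta]$. Step 4 gives $z_\eta\to0$ for $\eta>0$, and $\limsup z_0\le e^{C\delta}$. Exchanging $L$ and $L'$ before averaging gives $\liminf z_0\ge e^{-C\delta}$. Letting $\delta\to0$ proves (7). ∎
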